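\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Weak type-$(1,1)$ estimates for elliptic systems]{A characterization of weak type-$(1,1)$ estimates for divergence form elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
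For divergence form elliptic systems with bounded measurable coefficients in a Lipschitz domain, we prove that the map from the data to the gradient is of weak type-$(1,1)$ if and only if solutions of the adjoint system satisfy the scale invariant Lipschitz estimate. We verify this condition in $C^{1,\text{Dini}}$ domains when the Dini integral of the $L^1$-mean oscillation of the coefficients is bounded uniformly in the base point. In particular, the weak type estimate holds for coefficients whose gradient is in the Lorentz space $L^{d,1}$, as conjectured by Lan, and for all coefficients of Dini mean oscillation, with no logarithmic condition. The constant grows exponentially with the norm of the coefficients, and this rate is optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}

If $\Delta u=\Div f$ with $f$ integrable, the Calder\'on--Zygmund theory places $Du$ in weak $L^1$. This endpoint estimate is much more sensitive to the coefficients than the $L^p$ estimates with $1<p<\infty$. In a smooth domain the latter hold for all continuous coefficients, while the former may fail. The purpose of this paper is to determine when it holds.

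We first fix the setting. Let $\cD\subset\bR^d$, $d\ge2$, be a bounded Lipschitz domain, and write $\cD_r(x)=\cD\cap B_r(x)$. We study the system
\begin{equation}\label{system}
D_\alpha(A^{\alpha\beta}D_\beta u)=\Div f\quad\text{in }\cD,
\end{equation}
where $u$ takes values in $\bR^n$, the $A^{\alpha\beta}$ are measurable $n\times n$ matrices, and repeated indices are summed. We regard $A(x)$ as a linear map on $\bR^{n\times d}$ and denote its transpose by $A^*(x)$. Put $\cH=W^{1,2}_0(\cD)$ for the Dirichlet problem and $\cH=W^{1,2}(\cD)$ for the conormal problem. We assume that for some $\nu\in(0,1]$,
\begin{equation}\label{elliptic}
|A|\le\nu^{-1},\qquad \int_\cD AD\varphi\cdot D\varphi\ge\nu\int_\cD|D\varphi|^2\quad\forall\,\varphi\in\cH .
\end{equation}
The second condition follows from strong ellipticity, $A\xi\cdot\xi\ge\nu|\xi|^2$. For $f\in L^2(\cD)$ there is $u\in\cH$ with
\[
\int_\cD ADu\cdot D\varphi=\int_\cD f\cdot D\varphi\quad\forall\,\varphi\in\cH,
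\]
and $T_Af:=Du$ is uniquely determined. The operator $T_A$ has norm at most $\nu^{-1}$ on $L^2(\cD)$, and its adjoint is $T_{A^*}$. Let $\cW(A)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{weak}
|\{x\in\cD:|T_Af(x)|>t\}|\le\frac{\cW(A)}{t}\,\|f\|_{L^1(\cD)}\quad\forall\,f\in L^2(\cD),\ t>0.
\end{equation}
If $\cW(A)<\infty$, then $T_A$ extends to a bounded map from $L^1$ to weak $L^1$.

For $2<p<\infty$, Shen \cite{Sh} characterized the $L^p$ estimate for scalar equations by a reverse H\"older inequality for gradients of local solutions. At the endpoint, as far as we know, only sufficient conditions have been available. Avellaneda and Lin \cite{AL2} treated periodic H\"older coefficients in $\bR^d$, and Fromm \cite{F} treated the Dirichlet Laplacian in convex domains. Dong and Kim \cite{DK} proved an interior estimate when the $L^1$-mean oscillation $\omega_A(r)$ of the coefficients is a Dini function and, in addition,
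\begin{equation}\label{log}
\omega_A(r)\le c(\ln r)^{-2}.
\end{equation}
Under the same extra condition, the estimate was extended to the boundary in \cite{DEK,DLK} and to composite media by Dong and Xu \cite{DX}. Recently, Lan \cite{La} studied systems with $DA$ in the critical Lorentz spaces $L^{d,s}$ and showed that \eqref{weak} can fail when $s>1$. The case $s=1$ was left open there, even for smooth domains. Lan conjectured that \eqref{weak} holds in this case, with a quantitative bound, in every $C^{1,\text{Dini}}$ domain. We characterize \eqref{weak} for arbitrary measurable coefficients, and we prove this conjecture.

We call $u\in W^{1,2}(\cD_r(x))$ an \emph{$A$-solution in $B_r(x)$} if $\zeta u\in\cH$ for all $\zeta\in C_0^\infty(B_r(x))$, and $\int_\cD ADu\cdot D\varphi=0$ for all $\varphi\in\cH$ with compact support in $B_r(x)$. Thus $u$ satisfies the homogeneous system and the homogeneous boundary condition in this ball. Let $\cK(A)\in[0,\infty]$ be the least constant in the Lipschitz estimate
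\begin{equation}\label{lip}
|Du(x)|\le\cK(A)\,r^{-d/2}\|Du\|_{L^2(\cD_r(x))},
\end{equation}
where $x\in\cD$, $0<r\le\diam\cD$, and $u$ is any $A$-solution in $B_r(x)$ such that $x$ is a Lebesgue point of $Du$.

Our first result requires no regularity of the coefficients.

\begin{theorem}\label{thm1}
Let $\cD$ be a bounded Lipschitz domain and assume \eqref{elliptic}. Then $T_A$ is of weak type-$(1,1)$ if and only if $\cK(A^*)<\infty$. More precisely,
\[
N^{-1}\cK(A^*)\le\cW(A)\le N\big(1+\cK(A^*)\big),
\]
where $N$ depends only on $d,n,\nu$, and the Lipschitz character and diameter of $\cD$.
\end{theorem}

Suppose next that $\cD$ is a $C^{1,\text{Dini}}$ domain, with the radius $R_0$ of Definition \ref{def dini}. Set
\[
\omega_A(x,r)=\fint_{\cD_r(x)}|A-(A)_{\cD_r(x)}|,\qquad
[A]=\sup_{x\in\overline\cD}\int_0^{R_0}\frac{\omega_A(x,r)}{r}\,dr .
\]
The usual Dini mean oscillation condition has the supremum inside the integral, so it implies $[A]<\infty$.

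\begin{theorem}\label{thm2}
Let $\cD$ be a bounded $C^{1,\text{Dini}}$ domain and assume \eqref{elliptic}. For the conormal problem, assume also that $A$ is strongly elliptic. Then
\[
\cW(A)+\cK(A)\le Ne^{N[A]},
\]
where $N$ depends only on $d,n,\nu$, and the $C^{1,\text{Dini}}$ character and diameter of $\cD$.
\end{theorem}

\begin{corollary}\label{coro}
Under the assumptions of Theorem \ref{thm2}, suppose that $DA\in L^{d,1}(\cD)$. Then for all $f\in L^2(\cD)$ and $t>0$,
\[
|\{x\in\cD:|T_Af(x)|>t\}|\le\frac Nt\exp\big(N\|DA\|_{L^{d,1}(\cD)}\big)\|f\|_{L^1(\cD)},
\]
with $N$ as in Theorem \ref{thm2}.
\end{corollary}

Neither the Dini condition nor the exponential rate can be improved.

\begin{theorem}\label{thm3}
Let $n=1$ and $\cD=B_1$, with either boundary condition. The following hold with symmetric matrices $A$ whose eigenvalues lie in $[1/2,2]$.
\begin{enumerate}
\item Let $\omega$ be continuous, increasing, and concave on $[0,\infty)$, with $\omega(0)=0$ and $\int_0^1\omega(r)\,dr/r=\infty$. Then there is $A$ such that $|A(x)-A(y)|\le\omega(|x-y|)$ and $\cW(A)=\infty$.
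\item There is $c=c(d)>0$ such that for every $m\ge1$ some smooth $A$ satisfies $\|DA\|_{L^{d,1}(B_1)}\le m$ and $\cW(A)\ge ce^{cm}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm2} shows that \eqref{log} is unnecessary for \eqref{system}. For coefficients of Dini mean oscillation, the Lipschitz estimate itself is due to \cite{DK,DEK,DLK}. The condition $[A]<\infty$ is strictly weaker and allows coefficients outside VMO; see Remark \ref{rmk vmo}.
\end{remark}

\begin{remark}
Theorem \ref{thm1} converts any scale invariant Lipschitz estimate into an endpoint estimate. In Section \ref{sec app} we apply it to the Helmholtz projection in convex domains, to periodic homogenization, and to composite media.
\end{remark}

The proofs start from the method of Dong and Xu \cite{DX}. They estimate the bad part of a Calder\'on--Zygmund decomposition by testing it against a solution $v$ of the adjoint system. In a layered medium $Dv$ is discontinuous, but the pair formed by the tangential gradient and the normal flux is continuous. They therefore adapt the decomposition to the coefficients, so that the bad part has cancellation against this pair. What remains is the oscillation of the pair on a cube of size $r$. It has to be summed over about $\ln(1/r)$ annuli, and this is the origin of \eqref{log}.

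We carry the adaptation further and make the bad part orthogonal to the gradients of \emph{all} adjoint solutions near the cube. The solution it generates then has zero gradient away from the cube, so there is nothing to sum. The Lipschitz estimate is exactly what is needed to bound the good part.

For Theorem \ref{thm2} we use the other ingredient of \cite{DX}, which builds on \cite{D,DK}: Campanato's method for the pair $(D_{x'}u,A^{d\beta}D_\beta u)$ in $L^{q}$ with $q<1$. We estimate the perturbation term by a Caccioppoli inequality instead of by $\|Du\|_{L^\infty}$. As a result, the iteration involves only one base point and needs no smallness.

Several related ideas should be mentioned. Decompositions in which averages are replaced by operators adapted to the problem go back to Duong and McIntosh \cite{DM}; see also \cite{BK}. Averages against an adjoint solution were used for non-divergence form equations in \cite{E,DEK}. The qualitative form of Proposition \ref{prop cz} below can also be obtained from sparse domination, by applying \cite[Theorem 4.2]{Le} to the adjoint operator and then using \cite[Appendix B]{CCDO}. Sparse bounds for gradients of solutions, including coefficients of Dini type, were proved in \cite{SWW}.

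The letter $N$ stands for constants that may change between occurrences and depend only on the quantities listed in the statement being proved. Section \ref{sec pre} contains notation and two lemmas. Theorem \ref{thm1} is proved in Section \ref{sec thm1}, Theorem \ref{thm2} and Corollary \ref{coro} in Section \ref{sec thm2}, and Theorem \ref{thm3} in Section \ref{sec thm3}. Section \ref{sec app} gives weighted estimates and applications.

\section{Preliminaries}\label{sec pre}

\subsection{Notation and definitions}

Points and matrices are split as $x=(x',x^d)$ and $\xi=(\xi',\xi_d)$, where $\xi_d\in\bR^n$ is the last column. We put $B_r=B_r(0)$ and $d_x=\dist(x,\partial\cD)$, and we denote by $M$ the uncentered Hardy--Littlewood maximal operator. For a set $E$ of finite positive measure, let
\[
(g)_E=\fint_Eg,\qquad \av{g}_E=\Big(\fint_E|g|^{1/2}\Big)^2 .
\]
Then $\av{g_1+g_2}_E\le2\av{g_1}_E+2\av{g_2}_E$ and $\av g_E\le(|g|)_E$. Integrating the distribution function gives Kolmogorov's inequality
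\begin{equation}\label{kolm}
\av g_E\le\frac4{|E|}\sup_{t>0}\,t\,|\{x\in E:|g(x)|>t\}| .
\end{equation}

\begin{definition}\label{def dini}
A bounded domain $\cD$ is $C^{1,\text{Dini}}$ if there are $R_0>0$ and an increasing function $\varrho:[0,R_0]\to[0,1/2]$ with $\int_0^{R_0}\varrho(t)\,dt/t<\infty$ such that the following holds. Every boundary point can be moved to the origin by a rigid motion, after which
\[
\cD\cap B_{R_0}=\{x\in B_{R_0}:x^d>\gamma(x')\},\qquad \gamma\in C^1,\quad\gamma(0')=0,\quad|D\gamma(x')|\le\varrho(|x'|).
\]
\end{definition}

We use three \emph{model settings}. Each consists of a domain $\Omega$, a function space, again called $\cH$, and a subspace $\cQ\subset\bR^{n\times d}$. In every case the elements $w$ of $\cH$ belong to $W^{1,2}_{\rm loc}(\overline\Omega)$ and satisfy $Dw\in L^2(\Omega)$.
\begin{itemize}
\item[(W)] $\Omega=\bR^d$, $\cH$ contains all such $w$, and $\cQ=\bR^{n\times d}$.
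\item[(D)] $\Omega=\{x^d>0\}$, $\cH$ contains those with zero trace, and $\cQ=\{q:q'=0\}$.
\item[(C)] $\Omega=\{x^d>0\}$, $\cH$ contains all such $w$, and $\cQ=\{q:q_d=0\}$.
\end{itemize}
We write $\Omega_r=\Omega\cap B_r$. Solutions and the operator $T_A$ are defined as in the introduction. We say that $A$ is \emph{elliptic in $B_r(x)$} if $|A|\le\nu^{-1}$ there and the integral inequality in \eqref{elliptic} holds for all $\varphi\in\cH$ with compact support in $B_r(x)$.

\begin{definition}
In a model setting, a \emph{laminate} is a coefficient $\bar A=\bar A(x^d)$ which satisfies \eqref{elliptic} with $\Omega$ in place of $\cD$.
\end{definition}

Recall that ellipticity in a ball implies, at almost every point, the Legendre--Hadamard condition
\begin{equation}\label{LH}
A(a\otimes b)\cdot(a\otimes b)\ge\nu|a|^2|b|^2,\qquad a\in\bR^n,\ b\in\bR^d .
\end{equation}
This follows by blowing up at a Lebesgue point and testing with rapidly oscillating functions. Conversely, by Plancherel's theorem, a constant matrix satisfying \eqref{LH} and $|A|\le\nu^{-1}$ is a laminate in the settings (W) and (D). Both \eqref{LH} and strong ellipticity are preserved by averaging. Hence, under the assumptions of Theorem \ref{thm2}, every average of $A$ is a laminate in the setting (W) and in the half-space setting with the given boundary condition.

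Following \cite{DX}, we work with the pair
\[
Y_A[u]=(D_{x'}u,\ A^{d\beta}D_\beta u).
\]
By \eqref{LH}, $A^{dd}$ has a bounded inverse, and so
\begin{equation}\label{YDu}
N^{-1}|Du|\le|Y_A[u]|\le N|Du|.
\end{equation}
If $\bar A$ depends only on $x^d$ and $q\in\cQ$, define
\begin{equation}\label{profile}
\ell_q(x)=q'x'+\int_0^{x^d}\bar A^{dd}(s)^{-1}\Big(q_d-\sum_{\beta<d}\bar A^{d\beta}(s)q_\beta\Big)\,ds .
\end{equation}
Then $Y_{\bar A}[\ell_q]=q$ and $|D\ell_q|\le N|q|$. Since $\bar AD\ell_q$ depends only on $x^d$ and has the constant last column $q_d$, the function $\ell_q$ is an $\bar A$-solution. The definition of $\cQ$ ensures that it satisfies the boundary condition.

\subsection{Auxiliary lemmas}

The first lemma is standard.

\begin{lemma}\label{lem rh}
Let $G$ be $\cD$ or a model domain, let $x\in\overline G$, and let $A$ be elliptic in $B_r(x)$. If $G=\cD$, assume that $r\le R_1$, where $R_1>0$ depends on the Lipschitz character of $\cD$. Then every $A$-solution $u$ in $B_r(x)$ satisfies
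\[
\Big(\fint_{G\cap B_{3r/4}(x)}|Du|^2\Big)^{1/2}\le N\av{Du}_{G\cap B_r(x)} .
\]
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(B_r(x))$ and $w=u-c$. Here $c$ is any constant, except that $c=0$ if the support of $\zeta$ meets a Dirichlet boundary. Since $\int ADw\cdot D(\zeta^2w)=0$,
\[
\nu\int|D(\zeta w)|^2\le\int AD(\zeta w)\cdot D(\zeta w)\le N\int|w||D\zeta|\big(|w||D\zeta|+|\zeta||Dw|\big).
\]
This gives the Caccioppoli inequality $\int\zeta^2|Du|^2\le N\int|u-c|^2|D\zeta|^2$. Put $g=|Du|\chi_G$ and $p=2d/(d+2)$. By the Sobolev--Poincar\'e inequality, there is $L>1$, depending on the Lipschitz character, such that
\[
\Big(\fint_Bg^2\Big)^{1/2}\le N\Big(\fint_{LB}g^p\Big)^{1/p}\quad\text{whenever }LB\subset B_r(x).
\]
In an inequality of this kind, $p$ can be replaced by any positive exponent and $L$ by any number larger than one; see \cite{IN}.
\end{proof}

The interior case of the next lemma is known; see \cite{CKV,D} and \cite[Section 2]{DX}. We include the proof in order to cover the boundary conditions.

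\begin{lemma}\label{lem lam}
In a model setting, let $\bar A=\bar A(x^d)$ be elliptic in $B_r$, and let $v$ be an $\bar A$-solution in $B_r$. Then $\bar Y=Y_{\bar A}[v]$ is Lipschitz in $\Omega_{r/2}$, $\bar Y(0)\in\cQ$, and for all $q\in\cQ$,
\[
\|\bar Y-q\|_{L^\infty(\Omega_{r/2})}+r\|D\bar Y\|_{L^\infty(\Omega_{r/2})}\le N\av{\bar Y-q}_{\Omega_r},
\]
where $N=N(d,n,\nu)$.
\end{lemma}

\begin{proof}
After subtracting $\ell_q$ and rescaling, we may take $q=0$ and $r=1$. Difference quotients of $v$ in $x'$ are again solutions. Repeated use of the Caccioppoli inequality, followed by Lemma \ref{lem rh} and \eqref{YDu}, gives
\[
\|DD_{x'}^kv\|_{L^2(\Omega_{2/3})}\le N_k\|Dv\|_{L^2(\Omega_{3/4})}\le N_k\av{\bar Y}_{\Omega_1},\qquad k\ge0 .
\]
The system reads $D_d(\bar A^{d\beta}D_\beta v)=-\sum_{\alpha<d}\bar A^{\alpha\beta}D_{\alpha\beta}v$. Therefore
\begin{equation}\label{DY}
|DD_{x'}^k\bar Y|\le N|DD_{x'}^{k+1}v|\le N|D_{x'}^{k+1}\bar Y| .
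\end{equation}
Thus each $D_{x'}^k\bar Y$ is bounded in $W^{1,2}(\Omega_{2/3})$ by $N_k\av{\bar Y}_{\Omega_1}$. The Sobolev embedding, applied in $x'$ and then in $x^d$ on small cylinders, bounds $\bar Y$ and $D_{x'}\bar Y$ in $\Omega_{1/2}$. The bound for $D\bar Y$ follows from \eqref{DY} with $k=0$. Finally, the Dirichlet condition gives $D_{x'}v=0$ on the flat boundary, and the conormal condition gives $\bar A^{d\beta}D_\beta v=0$ there. Hence $\bar Y(0)\in\cQ$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec thm1}

\subsection{The Lipschitz estimate is sufficient}

In the next proposition functions are vector-valued and are extended by zero outside $G$.

\begin{prop}\label{prop cz}
Let $G\subset\bR^d$ be open, and let $T$ be a bounded linear operator on $L^2(G)$ with norm $\|T\|$. Suppose that for every ball $B\subset\bR^d$ and every $h\in L^2(G)$ vanishing in $2B$,
\begin{equation}\label{hyp}
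\|T^*h\|_{L^\infty(B)}\le K|B|^{-1/2}\|T^*h\|_{L^2(2B)} .
\end{equation}
Then for all $f\in L^1(G)\cap L^2(G)$ and $t>0$,
\[
|\{|Tf|>t\}|\le\frac{N(d)\|T\|(1+K)}{t}\,\|f\|_{L^1}.
\]
\end{prop}

\begin{proof}
We may assume $T\ne0$. Let $s>0$ and $O=\{Mf>s\}$. This set is open, $|O|\le N\|f\|_{L^1}/s$, and $|f|\le s$ almost everywhere outside $O$. Take a Whitney decomposition of $O$ into cubes $Q_j$ with disjoint interiors and
\[
4\diam Q_j\le\dist(Q_j,\bR^d\setminus O)\le N\diam Q_j .
\]
Let $B^j$ be the ball concentric with $Q_j$ of radius $\diam Q_j$. The balls $2B^j$ lie in $O$ and have bounded overlap. A fixed dilate of $B^j$ meets the complement of $O$, so $f_j=f\chi_{Q_j}$ satisfies
\begin{equation}\label{fj}
\|f_j\|_{L^1}\le Ns|Q_j| .
\end{equation}

Let $X_j$ be the closure in $L^2(G)$ of the subspace
\[
\big\{\chi_{2B^j}T^*h:\ h\in L^2(G),\ h=0\text{ in }2B^j\big\}.
\]
Define $g_j$ to be the orthogonal projection of $f_j$ onto $X_j$, and put $b_j=f_j-g_j$. Both functions vanish outside $2B^j$.

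\emph{The bad part.} If $h=0$ in $2B^j$, then
\[
\int Tb_j\cdot h=\int b_j\cdot\chi_{2B^j}T^*h=0,
\]
because $b_j$ is orthogonal to $X_j$. Consequently,
\begin{equation}\label{vanish}
Tb_j=0\quad\text{a.e. outside }2B^j .
\end{equation}

\emph{The good part.} The inequality \eqref{hyp} passes to limits in $L^2$. Hence every $g\in X_j$ satisfies $\|g\|_{L^\infty(B^j)}\le K|B^j|^{-1/2}\|g\|_{L^2}$. In particular,
\[
\|g_j\|_{L^2}^2=\int f_j\cdot g_j\le K|B^j|^{-1/2}\|f_j\|_{L^1}\|g_j\|_{L^2},
\]
and \eqref{fj} yields $\|g_j\|_{L^2}^2\le NK^2s^2|Q_j|$. By the bounded overlap, the series in
\[
g=f\chi_{\bR^d\setminus O}+\sum_jg_j
\]
converges in $L^2$, and
\[
\|g\|_{L^2}^2\le s\|f\|_{L^1}+NK^2s^2|O|\le N(1+K)^2s\|f\|_{L^1}.
\]

Since $f-g=\sum_jb_j$ in $L^2$, \eqref{vanish} shows that $Tf=Tg$ almost everywhere outside $O$. By Chebyshev's inequality,
\[
|\{|Tf|>t\}|\le|O|+\frac{\|T\|^2\|g\|_{L^2}^2}{t^2}\le N\Big(\frac1s+\frac{\|T\|^2(1+K)^2s}{t^2}\Big)\|f\|_{L^1}.
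\]
It remains to choose $s=t/(\|T\|(1+K))$.
\end{proof}

We apply the proposition to $T=T_A$. Let $B$ be a ball of radius $r$ which meets $\cD$, and let $h=0$ in $2B$. If $r>\diam\cD$, then $h=0$ in $\cD$ and \eqref{hyp} is trivial. Otherwise write $T_A^*h=T_{A^*}h=Dv$. For every $y\in\cD\cap B$, the function $v$ is an $A^*$-solution in $B_r(y)\subset2B$. Thus \eqref{lip} gives \eqref{hyp} with $K=N(d)\cK(A^*)$, and
\[
\cW(A)\le N(d)\nu^{-1}\big(1+\cK(A^*)\big).
\]

\subsection{The Lipschitz estimate is necessary}

Assume that $\cW(A)<\infty$. Let $v$ be an $A^*$-solution in $B_r(x)$, where $x\in\cD$ is a Lebesgue point of $Dv$. Decreasing $r$ by a fixed factor only changes the constant in \eqref{lip}. We may therefore assume that $r\le R_1$ and that $r$ is smaller than the size of the boundary charts.

There are $\rho\in[r/N,r]$ and a bi-Lipschitz map $\Psi$ of $B_{5\rho}$ into $B_r(x)$, with constants at most $N$, such that $x\in\Psi(B_\rho)$ and $\Psi^{-1}(\cD)$ is either $B_{5\rho}$ or its upper half. Indeed, fix a small $c>0$ depending on the Lipschitz character. If $d_x\ge cr$, take a translation. If $d_x<cr$, flatten the boundary at a point nearest to $x$. Set
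\[
S=\cD\cap\Psi(B_{4\rho}\setminus\overline{B}_{3\rho}),
\]
and take a Lipschitz function $\zeta$ with $\zeta=1$ in $\Psi(B_{3\rho})$, $\zeta=0$ outside $\Psi(B_{4\rho})$, and $|D\zeta|\le N/\rho$.

Let $f\in L^2(\cD)$ vanish outside $\Psi(B_\rho)$, and let $u\in\cH$ satisfy $Du=T_Af$. In the case of a half ball with the Dirichlet condition, put $c_u=c_v=0$. In all other cases, put $c_u=(u)_S$ and $c_v=(v)_S$. Then $\zeta(u-c_u)$ and $\zeta(v-c_v)$ belong to $\cH$. Using each of them as a test function in the equation for the other, we find
\begin{align*}
\int f\cdot Dv&=\int ADu\cdot D\big(\zeta(v-c_v)\big)-\int A^*Dv\cdot D\big(\zeta(u-c_u)\big)\\
&=\int_SADu\cdot\big((v-c_v)\otimes D\zeta\big)-\int_SA^*Dv\cdot\big((u-c_u)\otimes D\zeta\big).
\end{align*}
The set $S$ is a bi-Lipschitz image of an annulus or a half annulus, both of which are connected because $d\ge2$. The Poincar\'e inequality on $S$ gives
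\begin{equation}\label{pairing}
\Big|\int f\cdot Dv\Big|\le N\|Du\|_{L^2(S)}\|Dv\|_{L^2(S)} .
\end{equation}

For a small fixed $c'>0$, the function $u$ is an $A$-solution in $B_{c'\rho}(y)$ for each $y\in S$. By Lemma \ref{lem rh}, \eqref{kolm}, and \eqref{weak},
\[
\|Du\|_{L^2(\cD_{c'\rho/2}(y))}\le N\rho^{d/2}\av{Du}_{\cD_{c'\rho}(y)}\le N\cW(A)\rho^{-d/2}\|f\|_{L^1}.
\]
A bounded number of the balls $B_{c'\rho/2}(y)$ cover $S$. Hence \eqref{pairing} becomes
\[
\Big|\int f\cdot Dv\Big|\le N\cW(A)\,r^{-d/2}\|Dv\|_{L^2(\cD_r(x))}\|f\|_{L^1}.
\]
Taking $f=|B_\varepsilon|^{-1}\chi_{B_\varepsilon(x)}Dv(x)$ and letting $\varepsilon\to0$, we obtain $\cK(A^*)\le N\cW(A)$. This completes the proof of Theorem \ref{thm1}. \qed

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{coro}}\label{sec thm2}

\subsection{Proof of Theorem \ref{thm2}}

We prove a more general estimate, in which $A$ is compared with laminates at interior points. For $x\in\cD$, a unit vector $e$, and $r\le d_x$, let
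\[
\omega_A(x,r;e)=\inf_{\bar A}\fint_{B_r(x)}|A-\bar A| .
\]
The infimum is over laminates of the setting (W), in coordinates whose last axis has direction $e$. Define
\[
[A]_*=\sup_{x\in\partial\cD}\int_0^{R_0}\frac{\omega_A(x,r)}r\,dr+\sup_{x\in\cD}\,\inf_e\int_0^{\min\{d_x,R_0\}}\frac{\omega_A(x,r;e)}r\,dr .
\]
Averages of $A$ are laminates, so $[A]_*\le2[A]$. Also $[A^*]_*=[A]_*$. In view of Theorem \ref{thm1}, Theorem \ref{thm2} is a consequence of the following statement, applied to $A$ and to $A^*$.

\begin{prop}\label{prop lip}
Under the assumptions of Theorem \ref{thm2}, $\cK(A)\le Ne^{N[A]_*}$.
\end{prop}

The proof uses three lemmas, all in a model setting and with $N=N(d,n,\nu)$. The first is the analogue of \cite[Lemma 3.2]{DX}.

\begin{lemma}\label{lem frozen}
If $\bar A$ is a laminate, then $|\{|T_{\bar A}f|>t\}|\le Nt^{-1}\|f\|_{L^1(\Omega)}$ for all $f\in L^1(\Omega)\cap L^2(\Omega)$ and $t>0$.
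\end{lemma}

\begin{proof}
Let $B$ have radius $r$, let $h=0$ in $2B$, and write $T_{\bar A^*}h=Dv$. For $y\in\Omega\cap B$, the function $v$ is an $\bar A^*$-solution in $B_r(y)$. We use Lemma \ref{lem lam} with $q=0$, in $B_{r/8}(y)$ if this ball lies in $\Omega$, and in $B_{r/2}((y',0))$ otherwise. In both cases it bounds $|Dv|$ near $y$ by $Nr^{-d/2}\|Dv\|_{L^2(\Omega\cap2B)}$. Thus Proposition \ref{prop cz} applies.
\end{proof}

In the next two lemmas, $A$ is elliptic in $B_R$ and $u$ is an $A$-solution in $B_R$. We write $Y=Y_A[u]$ and $\av{\cdot}_r=\av{\cdot}_{\Omega_r}$. For $0<r\le R$, set
\[
\omega(r)=\inf_{\bar A\text{ laminate}}\fint_{\Omega_r}|A-\bar A|,\qquad
\phi(r)=\min_{q\in\cQ}\av{Y-q}_r,
\]
and let $q_r\in\cQ$ attain the minimum.

\begin{lemma}\label{lem decay}
There is $\kappa=\kappa(d,n,\nu)\in(0,1/4]$ such that for $0<r\le R$,
\begin{equation}\label{decay}
\phi(\kappa r)\le\tfrac12\phi(r)+N\omega(r)\big(|q_r|+\phi(r)\big).
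\end{equation}
\end{lemma}

\begin{proof}
Fix a laminate $\bar A$, and abbreviate
\[
F=A-\bar A,\qquad\delta=\fint_{\Omega_r}|F|,\qquad q=q_r,\qquad\phi=\phi(r).
\]
Since $F$ is bounded, we have $\delta\le N\delta^{1/2}$ and $\fint_{\Omega_r}|F|^2\le N\delta$.

\emph{Step 1.} We claim that
\begin{equation}\label{error}
\fint_{\Omega_{r/2}}|F||Du|\le N\eta,\qquad\text{where }\eta=\delta|q|+\delta^{1/2}\phi .
\end{equation}
Let $\ell=\ell_q$ be given by \eqref{profile}, and put $z=u-\ell$. Then
\[
Y-q=Y_A[z]+(0,F^{d\beta}D_\beta\ell).
\]
By \eqref{YDu}, $|Dz|\le N|Y-q|+N|F||q|$, and so $\av{Dz}_r\le N\phi+N\delta|q|$.

Let $\cH_r$ be the closure in $W^{1,2}(\Omega_r)$ of the elements of $\cH$ with compact support in $B_r$. Since $u$ is an $A$-solution and $\ell$ is an $\bar A$-solution,
\[
\int ADz\cdot D\varphi=-\int FD\ell\cdot D\varphi\quad\forall\,\varphi\in\cH_r .
\]
By the Lax--Milgram lemma, the same identity has a solution $z_1\in\cH_r$, with $\fint_{\Omega_r}|Dz_1|^2\le N\delta|q|^2$. We apply Lemma \ref{lem rh} to the $A$-solution $z-z_1$ and obtain
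\[
\Big(\fint_{\Omega_{r/2}}|Dz|^2\Big)^{1/2}\le N\av{Dz}_r+N\Big(\fint_{\Omega_r}|Dz_1|^2\Big)^{1/2}\le N\phi+N\delta^{1/2}|q| .
\]
Now $|Du|\le N|q|+|Dz|$, so the Cauchy--Schwarz inequality gives
\[
\fint_{\Omega_{r/2}}|F||Du|\le N\delta|q|+N\delta^{1/2}\big(\phi+\delta^{1/2}|q|\big).
\]
This is \eqref{error}.

\emph{Step 2.} Let $w\in\cH$ satisfy $Dw=-T_{\bar A}(\chi_{\Omega_{r/2}}FDu)$. Then $v=u-w$ is an $\bar A$-solution in $B_{r/2}$. By Lemma \ref{lem frozen}, \eqref{kolm}, and \eqref{error}, we have $\av{Dw}_{r/2}\le N\eta$. The function $\bar Y=Y_{\bar A}[v]$ satisfies
\[
Y-\bar Y=Y_{\bar A}[w]+(0,F^{d\beta}D_\beta u).
\]
Using \eqref{error} once more, we get $\av{Y-\bar Y}_{r/2}\le N\eta$, and hence $\av{\bar Y-q}_{r/2}\le N(\phi+\eta)$. Lemma \ref{lem lam} shows that $\bar Y(0)\in\cQ$ and that for $0<\kappa\le1/4$,
\[
|\bar Y-\bar Y(0)|\le N\kappa(\phi+\eta)\quad\text{in }\Omega_{\kappa r}.
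\]
Therefore, with $N_0$ independent of $\kappa$,
\[
\phi(\kappa r)\le2\av{\bar Y-\bar Y(0)}_{\kappa r}+2\av{Y-\bar Y}_{\kappa r}\le N_0\kappa\phi+N_0\kappa^{-2d}\eta .
\]
Fix $\kappa$ so that $N_0\kappa\le1/4$. By Young's inequality, $N_0\kappa^{-2d}\delta^{1/2}\phi\le\phi/4+N\delta\phi$. Thus $\phi(\kappa r)\le\phi/2+N\delta(|q|+\phi)$. Taking the infimum over $\bar A$ gives \eqref{decay}.
\end{proof}

\begin{lemma}\label{lem growth}
For $0<r\le R$,
\[
\av{Du}_r\le N\exp\Big(N\int_0^R\frac{\omega(t)}t\,dt\Big)\av{Du}_R .
\]
\end{lemma}

\begin{proof}
Let $r_k=\kappa^kR$, $\phi_k=\phi(r_k)$, and $q^k=q_{r_k}$. With $N_1=4\kappa^{-2d}$,
\[
|q^{k+1}-q^k|\le2\av{Y-q^{k+1}}_{r_{k+1}}+2\av{Y-q^k}_{r_{k+1}}\le4\av{Y-q^k}_{r_{k+1}}\le N_1\phi_k .
\]
By \eqref{decay}, the numbers $Z_k=|q^k|+2N_1\phi_k$ satisfy
\[
Z_{k+1}\le|q^k|+N_1\phi_k+N_1\phi_k+N\omega(r_k)Z_k=\big(1+N\omega(r_k)\big)Z_k .
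\]
The function $\omega$ is bounded, and $\omega(s)\le2^d\omega(t)$ for $s\le t\le\min\{2s,R\}$. It follows that
\[
\sum_{k\ge0}\omega(r_k)\le N+N\int_0^R\frac{\omega(t)}t\,dt .
\]
Finally, $Z_0\le N\av Y_R$, and $\av Y_r\le NZ_k$ for $r_{k+1}<r\le r_k$. We conclude by \eqref{YDu}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop lip}]
Let $u$ be an $A$-solution in $B_r(x)$, where $x\in\cD$ is a Lebesgue point of $Du$. As before, we may assume that $r\le R_0/2$. Put $\rho=\min\{d_x,r/16\}$. We apply Lemma \ref{lem growth} in $B_\rho(x)$, in the setting (W) with an almost optimal direction $e$, and let the smaller radius tend to zero. This gives
\begin{equation}\label{interior}
|Du(x)|\le Ne^{N[A]_*}\av{Du}_{B_\rho(x)} .
\end{equation}
If $d_x\ge r/16$, the desired estimate follows from H\"older's inequality.

Suppose that $\rho=d_x<r/16$. Move a boundary point nearest to $x$ to the origin, as in Definition \ref{def dini}, and let $\Psi(y)=(y',y^d+\gamma(y'))$. Then $\det D\Psi=1$, and both $\Psi$ and $\Psi^{-1}$ have Lipschitz constant at most $3/2$. With $\Omega$ the upper half space,
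\[
B_\rho(x)\subset\Psi(\Omega_{3\rho}),\qquad\Psi(B_{r/2})\subset B_r(x).
\]
The function $\hat u=u\circ\Psi$ is an $\hat A$-solution in $B_{r/2}$, in the setting (D) or (C), where
\[
\hat A^{\alpha\beta}=J_{\alpha\mu}J_{\beta\lambda}\,(A^{\mu\lambda}\circ\Psi),\qquad J=(D\Psi)^{-1}.
\]
The coefficient $\hat A$ is elliptic in $B_{r/2}$, with $\nu/N$ in place of $\nu$. For $t\le r/2$ we have $|\hat A-A\circ\Psi|\le N\varrho(t)$ in $\Omega_t$, and $\Psi(\Omega_t)\subset\cD_{2t}(0)$. Hence
\[
\fint_{\Omega_t}|\hat A-(A)_{\cD_{2t}(0)}|\le N\omega_A(0,2t)+N\varrho(t).
\]
Since $(A)_{\cD_{2t}(0)}$ is a laminate, Lemma \ref{lem growth} yields
\[
\av{Du}_{B_\rho(x)}\le N\av{D\hat u}_{\Omega_{3\rho}}\le Ne^{N[A]_*}\av{D\hat u}_{\Omega_{r/2}}\le Ne^{N[A]_*}r^{-d/2}\|Du\|_{L^2(\cD_r(x))} .
\]
Together with \eqref{interior}, this proves the proposition, and with it Theorem \ref{thm2}.
\end{proof}

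\subsection{Proof of Corollary \ref{coro}}

By the Poincar\'e inequality in a Lipschitz domain, there are $L\ge1$ and $r_0>0$, depending on the Lipschitz character, such that
\[
\omega_A(x,r)\le Nr^{1-d}\int_{\cD_{Lr}(x)}|DA|,\qquad x\in\overline\cD,\quad r\le r_0 .
\]
For larger $r$ we use $\omega_A\le2\nu^{-1}$. Fubini's theorem then gives
\begin{equation}\label{riesz}
[A]\le N+N\sup_{x\in\overline\cD}\int_\cD\frac{|DA(y)|}{|x-y|^{d-1}}\,dy .
\end{equation}
The kernel belongs to $L^{d/(d-1),\infty}$ with norm independent of $x$. By H\"older's inequality in Lorentz spaces, $[A]\le N+N\|DA\|_{L^{d,1}(\cD)}$, and Theorem \ref{thm2} applies. \qed

\begin{remark}\label{rmk vmo}
Let $\psi\in C_0^\infty(B_1)$ be nonnegative and nonzero, and let $x_k=2^{-k}e_1$. In $\cD=B_1$, consider
\[
A(x)=\Big(1+\sum_{k\ge3}\psi\big(4^k(x-x_k)\big)\Big)I .
\]
This coefficient is not in VMO. The $k$th term contributes at most $N$ to the integral in \eqref{riesz}, and at most $N2^{-k(d-1)}$ unless $|x-x_k|<2^{-k-2}$. These balls are disjoint, so $[A]<\infty$.
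\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec thm3}

We combine Theorem \ref{thm1} with a classical radial construction; compare \cite{JMV}. Let $\beta\ge0$ be smooth on $(0,1]$, with $\beta+r|\beta'|\le1/6$. Writing $r=|x|$ and $\theta=x/r$, define
\[
a=\frac{\beta^2-d\beta-r\beta'}{d-1},\qquad A(x)=I+a(r)(I-\theta\otimes\theta),
\]
and
\[
v(x)=x^1E(r),\qquad E(r)=\exp\int_r^1\frac{\beta(s)}s\,ds .
\]
Then $A=A^*$ and $|a|\le1/2$. The function $P(r)=rE(r)$ satisfies $rP'=(1-\beta)P$, and therefore
\[
\Div(ADv)=\Big(P''+\frac{d-1}rP'-(1+a)\frac{d-1}{r^2}P\Big)\theta^1=0\quad\text{for }x\ne0 .
\]
Moreover, $Dv=E(e_1-\beta\theta^1\theta)$, so $E/2\le|Dv|\le2E\le2r^{-1/6}$. It follows that $v$ is a weak solution in all of $B_1$, with $\|Dv\|_{L^2(B_1)}\le N(d)$. We use \eqref{lip} in $B_{1/2}(x)$ and let $x\to0$. By Theorem \ref{thm1},
\begin{equation}\label{lower}
\cW(A)\ge c\,\cK(A^*)\ge c\exp\int_0^1\frac{\beta(s)}s\,ds,\qquad c=c(d)>0 .
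\end{equation}

To prove (1), take a nonnegative $\psi\in C_0^\infty(1/2,1)$ with unit integral, and let $\beta(r)=\varepsilon\int\omega(rs)\psi(s)\,ds$. By concavity $\beta\ge\varepsilon\omega/2$, so \eqref{lower} gives $\cW(A)=\infty$. Also $\beta+r|\beta'|+r^2|\beta''|\le N\varepsilon\omega(r)$, and hence
\[
|A(x)-I|\le N\varepsilon\omega(|x|),\qquad|DA(x)|\le N\varepsilon\frac{\omega(|x|)}{|x|}.
\]
We use the first bound when $|x-y|\ge|x|/2$ and the second otherwise. Since $\omega(t)/t$ is nonincreasing, both give $|A(x)-A(y)|\le N\varepsilon\omega(|x-y|)$. It suffices to take $\varepsilon$ small.

To prove (2), let $L\ge1$. Choose a smooth function $\psi_L$ with values in $[0,1]$, supported in $[0,L+2]$ and equal to one on $[1,L+1]$, whose first two derivatives are bounded independently of $L$. Let $\beta(r)=\varepsilon\psi_L(\ln(1/r))$, with $\varepsilon=\varepsilon(d)$ small. Then $A$ is smooth, and \eqref{lower} gives $\cW(A)\ge ce^{\varepsilon L}$. On the other hand,
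\[
|DA(x)|\le N\varepsilon|x|^{-1}\chi_{\{|x|\ge e^{-L-2}\}},\qquad\text{so}\qquad\|DA\|_{L^{d,1}(B_1)}\le N_2\varepsilon L,
\]
with $N_2=N_2(d)$. We may assume that $N_2\varepsilon\le1$, and we take $L=m/(N_2\varepsilon)$. \qed

\section{Weighted estimates and applications}\label{sec app}

When both the system and its adjoint satisfy the Lipschitz estimate, the usual weighted theory follows.

\begin{corollary}\label{coro weight}
In the setting of Theorem \ref{thm1}, suppose that $\cK(A)+\cK(A^*)<\infty$, and let $f\in L^2(\cD)$. If $1<p<\infty$ and $w$ is a Muckenhoupt $A_p$ weight, then
\[
\|T_Af\|_{L^p_w(\cD)}\le N[w]_{A_p}^{\max\{1,1/(p-1)\}}\|f\|_{L^p_w(\cD)} .
\]
If $w\in A_1$, then for all $t>0$,
\[
w(\{x\in\cD:|T_Af(x)|>t\})\le Nt^{-1}\|f\|_{L^1_w(\cD)} .
\]
Besides the quantities in Theorem \ref{thm1}, $N$ depends on $\cK(A)$ and $\cK(A^*)$, and on $p$ or $[w]_{A_1}$, respectively.
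\end{corollary}

\begin{proof}
Extend all functions by zero, write $T=T_A$, and let
\[
M_Tf(x)=\sup_{Q\ni x}\|T(f\chi_{\bR^d\setminus3Q})\|_{L^\infty(Q)},
\]
where $Q$ runs over cubes. Let $Q\ni x$ be a cube of side $l$ which meets $\cD$, and let $Du=T(f\chi_{\bR^d\setminus3Q})$. If $l>\diam\cD$, then $Du=0$. Otherwise $u$ is an $A$-solution in $B_l(y)$ for every $y\in\cD\cap Q$. By \eqref{lip}, Lemma \ref{lem rh}, \eqref{kolm}, and Theorem \ref{thm1},
\[
\|Du\|_{L^\infty(Q)}\le N\av{Tf}_{3Q}+N\av{T(f\chi_{3Q})}_{3Q}\le N\big(M(|Tf|^{1/2})(x)\big)^2+NMf(x).
\]
Since $M$ is bounded on $L^{2,\infty}$, the operator $M_T$ is of weak type-$(1,1)$.

Lerner's theorem \cite[Theorem 4.2]{Le} states that if $T$ and $M_T$ are both of weak type-$(1,1)$, then $|Tf|\le N\sum_{Q\in\mathcal S}(|f|)_Q\chi_Q$ for some sparse family $\mathcal S$. We apply it to each entry of $T$. Both asserted inequalities are known for such sparse sums; see \cite{Le,DLR}.
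\end{proof}

\begin{corollary}\label{coro app}
The conclusions of Corollary \ref{coro weight}, and in particular the weak type-$(1,1)$ estimate, hold in the following cases.
\begin{enumerate}
\item The assumptions of Theorem \ref{thm2} hold and $[A]_*<\infty$.
\item $\cD$ is a bounded convex domain, $n=1$, $A=I$, and the boundary condition is conormal. Thus the Helmholtz projection $f\mapsto f-T_If$ is of weak type-$(1,1)$.
\item $\cD$ is a bounded $C^{1,\mu}$ domain, $\mu>0$, and $A(x)=A_0(x/\varepsilon)$, where $A_0$ is periodic, H\"older continuous, and strongly elliptic. Either boundary condition is allowed, and the constants are independent of $\varepsilon>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) follows from Proposition \ref{prop lip}. In the other two cases, solutions of the system and of its adjoint satisfy
\[
\|Du\|_{L^\infty(\cD_r(x))}\le Nr^{-d/2}\|Du\|_{L^2(\cD_{4r}(x))}
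\]
for small $r$, when $x\in\partial\cD$ or $B_{4r}(x)\subset\cD$. For (2), this is the case $p=2$ of \cite{BL}. For (3) it holds uniformly in $\varepsilon$, by \cite{AL1} for the Dirichlet problem and by \cite{KLS,AS} for the conormal problem. Distinguishing $d_x\ge r/16$ from $d_x<r/16$ gives \eqref{lip}.
\end{proof}

\begin{remark}
Case (2) is the endpoint of the $L^p$ theorem of Geng and Shen \cite{GS}.

Case (1) contains the composite media of \cite[Section 5]{DX}. There $A$ is strongly elliptic and has Dini mean oscillation in each of finitely many $C^{1,\text{Dini}}$ subdomains, and the interfaces stay away from $\partial\cD$. Let $e$ be the normal at the interface point nearest to $x$. By \cite[Lemma 2.3]{DX}, $\omega_A(x,r;e)$ is bounded for small $r$ by a Dini function independent of $x$; the values of the laminate may be taken to be averages of $A$ over the subdomains. Hence $[A]_*<\infty$, and the weighted weak type estimate of \cite{DX} holds without the logarithmic conditions imposed there on the coefficients and the interfaces.
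\end{remark}

\end{document}
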